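\documentclass[10pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}

\title{The exact nesting law of critical site percolation\\ and cycle-rooted spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider critical site percolation on the triangular lattice, wrapped on a cylinder of circumference $L$. For every $L$ we determine the law of the number of interfaces surrounding a given site. Its generating function, and in particular the probability that the cluster of the site winds around the cylinder, is an explicit combination of binomial determinants. The same law arises from a cycle-rooted spanning forest on a quotient of the triangular lattice, by keeping each cycle around a marked point with probability $1/3$.

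The proof uses the inhomogeneous dilute $O(1)$ loop model. We show that its ground state becomes a polynomial of degree $L(L-1)/2$ after multiplication by an explicit determinant. This also gives a common denominator for all boundary connectivity probabilities of site percolation on the half-cylinder.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and motivation}

Many connectivity probabilities of critical \emph{bond} percolation on the square lattice can be computed exactly in finite size. The boundary link pattern of a half-cylinder is described by the Razumov--Stroganov correspondence \cite{RS,CS}, and its normalisation by the sum rule of Di Francesco and Zinn-Justin \cite{DZ}. Romik \cite{R} conjectured that local boundary events have rational probabilities with prescribed denominators. Akyazi-Zavadski, Berestycki and Chhita \cite{ABC} proved rationality for nested arches by passing to a dimer model, and they report a forthcoming solution of the full conjectures. They also ask what exact lattice formulae can tell us about conformal structures in the continuum.

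Those structures were first established for a different model, \emph{site} percolation on the triangular lattice \cite{Sm}. There the one-arm exponent $5/48$ \cite{LSW} and the statistics of nested interfaces \cite{SSW} are known through the scaling limit. To our knowledge, no exact finite-size formula has been found or conjectured for the lattice observables that carry these exponents. For bond percolation, Mitra and Nienhuis \cite{MN} proposed such a formula in terms of a binomial determinant.

Site percolation is integrable, being a point of the dilute $O(n)$ model of Nienhuis \cite{N,FN}. Its spectrum is studied in \cite{MKP}. The closest earlier work is that of Garbali and Nienhuis \cite{GN}, who studied the inhomogeneous ground state and solved the recurrences for its normalisation by determinants. However, we know of no integral formula for this ground state, of no proof of its polynomial degree, and of no combinatorial model playing the part that alternating sign matrices or dimers play for bonds.

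In this paper we prove the degree bound and compute the nesting law. We also identify a determinantal model, a spanning forest, which has the same nesting statistics up to an independent thinning.

\subsection{Main results}

Let $\omega=e^{\ii\pi/3}$ and let $\mathbb T$ be the triangular lattice with vertex set $\mathbb Z+\mathbb Z\omega$. For $L\ge2$, colour the sites of the cylinder $\mathcal C_L=\mathbb T/L\mathbb Z$ black or white, independently and with equal probabilities. The interfaces between the two colours are almost surely disjoint finite loops on the dual lattice. Let $N_L$ be the number of interfaces that separate the origin from both ends of the cylinder. Then $N_L=0$ precisely when the monochromatic cluster of the origin winds around the cylinder. This is the cylindrical form of the one-arm event.

Now let $o$ be the centre of an upward face of $\mathbb T$. Divide the plane by the group generated by the translations by $L$ and $L\omega$ and the rotation by $2\pi/3$ about $o$. The quotient is a sphere with three cone points: the image of $o$, and the images of the centres $o_\pm$ of the two equilateral triangles with side $[o,o+L]$. Let $\mathcal H_L$ be the image of $\mathbb T$, with loops and multiple edges retained. If $o_+$ or $o_-$ is a vertex, which happens when $3\nmid L$, we call it the \emph{root}.

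A \emph{cycle-rooted spanning forest} of $\mathcal H_L$ is a spanning subgraph in which every component either is a tree containing the root, or avoids the root and has exactly one cycle. We require each cycle to separate one cone point from the other two. Sample such a forest with probability proportional to $3^{\#\mathrm{cycles}}$, and let $K_L$ be the number of its cycles separating $o$ from $o_+$ and $o_-$.

\begin{theorem}\label{thm:forest}
For every $L\ge2$, the variable $N_L$ has the law of the number of successes in $K_L$ independent trials with success probability $1/3$. That is,
\[
\mathbb E\big[t^{N_L}\big]=\mathbb E\Big[\Big(\frac{2+t}{3}\Big)^{K_L}\Big].
\]
In particular, the cluster of the origin winds around $\mathcal C_L$ with probability $\mathbb E[(2/3)^{K_L}]$.
\end{theorem}

The main step is an explicit formula. For $3\nmid m$, set
\begin{equation}\label{eq:eta}
\eta_{mj}=\begin{cases}1-\sigma& m\equiv1 \bmod 3,\ j\text{ even},\\ -\sigma& m\equiv1\bmod 3,\ j\text{ odd},\\ 1& m\equiv2\bmod 3,\end{cases}
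\qquad
D_L(\sigma)=\det\Big(\eta_{mj}\binom{L}{m-j}\Big)_{\substack{1\le m\le 3L-4,\ 3\nmid m\\ 0\le j\le 2L-3}} .
\end{equation}

\begin{theorem}\label{thm:det}
For every $L\ge2$, with $t=1-12\sigma(1-\sigma)$,
\[
\mathbb E\big[t^{N_L}\big]=\frac{(1-\sigma)D_L(\sigma)+\sigma D_L(1-\sigma)}{D_L(0)}.
\]
\end{theorem}

The first values are listed in Table~\ref{tab}. For $L\le4$ we have checked them independently, both from the percolation Markov chain and from the graph $\mathcal H_L$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c@{\qquad}c}
$L$&$\mathbb E[t^{N_L}]$\\\hline
$2$&$(7+t)/8$\\
$3$&$(89+19t)/108$\\
$4$&$(6505+1678t+9t^2)/8192$\\
$5$&$(935369+271462t+3169t^2)/1210000$
\end{tabular}
\caption{Generating functions of the nesting number.}\label{tab}
\end{table}

Our third result concerns all boundary connectivities. It is a counterpart for sites of the sum rule of \cite{DZ} and of the prescribed denominators in \cite{R}.

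\begin{theorem}\label{thm:den}
Let $Z_L=\det\big(\binom{L}{3i-2j}\big)_{1\le i,j\le L-1}$. Consider site percolation on a half of $\mathcal C_L$ bounded by a row of $L$ sites. Every event determined by the colours and the connections of these sites has probability in $Z_L^{-1}\,\mathbb Z[1/6]$.
\end{theorem}

We follow the strategy of \cite{DZ}: introduce inhomogeneities, and characterise polynomials by recurrences. Section~\ref{sec:prelim} defines the inhomogeneous ground state, and Section~\ref{sec:det} gives the recurrences for the determinants. Section~\ref{sec:poly} proves the degree bound. Section~\ref{sec:nest} evaluates the nesting generating function. Section~\ref{sec:forest} identifies it with a Laplacian determinant and completes the proofs. Section~\ref{sec:obs} discusses what remains open.

\subsection*{Notations and conventions}
We write $\zeta=\omega^2$, $c=\sqrt3/2$ and $d=L(L-1)/2$. The coefficient of $x^m$ in a power series $p$ is $[p]_m$. The elementary symmetric polynomials are denoted by $e_k$. Like binomial coefficients, they vanish outside the usual range. Empty determinants equal $1$.

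\section{Preliminaries}\label{sec:prelim}
\subsection{The dilute $O(1)$ loop model}

Place points $1,\dots,L$ on the boundary of a punctured disc. A \emph{link pattern} is a family of disjoint arcs joining some of these points in pairs, up to isotopy in the punctured disc. The remaining points are \emph{vacant}. Let $V_L$ be the complex span of the link patterns. The \emph{mass} of a vector is the sum of its coefficients. Operators act by attaching diagrams to the boundary, and closed loops are erased.

Let $s=\sin\theta$. The operator $R_j(\theta)$ acts on the points $j,j+1$ as follows.
\begin{itemize}
\item Two vacant points stay vacant (weight $s$) or are joined by a new arc (weight $c$).
\item A single occupied point stays in place (weight $c$) or moves to the other position (weight $s$).
\item Two occupied points are left unchanged (weight $\sin(2\pi/3-\theta)$), or their strands are joined. In the second case the points become vacant (weight $c$) or are joined by a new arc (weight $\sin(\theta-\pi/3)$).
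\end{itemize}
In each case the weights add up to $s+c$. Hence $\hat R_j=R_j/(s+c)$ preserves mass, and it is stochastic for $\theta\in[\pi/3,2\pi/3]$. We imagine labelled \emph{lines} ending at the $L$ points, where line $a$ has a parameter $z_a=e^{\ii\xi_a}$. A \emph{crossing} turns adjacent lines $(a,b)$ into $(b,a)$ and acts by $\hat R(\xi_b-\xi_a)$.

We need four more local operators.
\begin{itemize}
\item $Y:V_{L-1}\to V_L$ splits a point in two. A vacant point becomes the average of a vacant pair and a new arc. An occupied point moves to each of the two positions with weight $1/2$.
\item $Y^*$ merges two adjacent points. The result is occupied if exactly one of them was. If both were, their strands are joined.
\item $U:V_{L-2}\to V_L$ inserts the average of a vacant pair and a new arc.
\item $U^*$ equals $2Y^*$ followed by deletion of the merged point if that point is vacant, and equals zero otherwise.
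\end{itemize}
Thus $Y^*Y=1$ and $U^*U=2$. Let $\tau_j$ be $1$ if the point $j$ is vacant and $-1$ otherwise. The following relations hold.
\begin{enumerate}[label=(R\arabic*)]
\item $\hat R_j(\theta)\hat R_{j+1}(\theta+\theta')\hat R_j(\theta')=\hat R_{j+1}(\theta')\hat R_j(\theta+\theta')\hat R_{j+1}(\theta)$, and $\hat R_j(\theta)\hat R_j(-\theta)=1$.
\item $\hat R(2\pi/3)=YY^*$. Crossing a line with a line of parameter $y$, and then splitting the latter by $Y$, is the same as splitting first and crossing with two lines of parameters $(\omega y,\omega^{-1}y)$.
\item $\hat R_1(\pi)=UU^*-\tau_1\tau_2$. Crossing a line with two adjacent lines of parameters $(y,-y)$ has no effect if this pair was created by $U$ or is then removed by $U^*$.
\item $R(\theta+\pi)=-\tau R(\theta)\tau$, where $\tau$ is read on one of the two lines before and after the crossing.
\end{enumerate}
Relation (R1) and the second part of (R2) are the Yang--Baxter, inversion and push-through relations of the dilute model \cite{N}, \cite[Section 4]{MP}. We have divided its weights by $\sin\theta$ and set the crossing parameter to $\pi/3$. Scalar factors are fixed by conservation of mass. The second part of (R3) is the inversion relation, since a quarter turn of the diagrams changes $R(\theta)$ into $R(\pi-\theta)$. The other statements are read off from the weights.

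\subsection{The ground state}

Let $\rho$ relabel each point $j$ as $j-1$, modulo $L$. A \emph{solution} at $z\in(\mathbb C^*)^L$ is a family of vectors $v_\nu\in V_L$, indexed by the orderings $\nu$ of the lines, such that
\begin{equation}\label{eq:qkz}
(\sin\theta+c)\,v_{(\dots,b,a,\dots)}=R_j(\theta)\,v_{(\dots,a,b,\dots)}\quad(\theta=\xi_b-\xi_a),\qquad v_{(\nu_2,\dots,\nu_L,\nu_1)}=\rho\, v_\nu .
\end{equation}
Here $a,b$ occupy positions $j,j+1$. Since $c+\sin\theta$ and $c-\sin\theta$ cannot both vanish, all the $v_\nu$ have the same mass. Call $z$ \emph{regular} if the only solution of mass zero is zero. This is a Zariski-open condition.

Let $S_a$ carry line $a$ once around the boundary, to the right, across all other lines. By (R1), crossings and $\rho$ satisfy the relations of the extended affine symmetric group. So the $S_a$ commute, and for generic $z$ solutions correspond to their common fixed vectors.

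\begin{lemma}\label{lem:P}
\begin{enumerate}[label=(\roman*)]
\item Suppose that the $\xi_a$ are real and that the lines split into two nonempty groups, \emph{low} and \emph{high}, with $\xi_b-\xi_a\in[\pi/3,2\pi/3]$ whenever $a$ is low and $b$ is high. Then $z$ is regular.
\item There is a unique rational function $P_L(z)\in V_L$ of mass one such that $v_\nu=P_L(z_{\nu_1},\dots,z_{\nu_L})$ is a solution. It is holomorphic at regular points. For generic $z$ it spans the fixed space of each $S_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Carry all the low lines once around, without crossing them with one another. This \emph{sweep} is a stochastic operator, and it fixes $v_\nu$ for any solution.

Colour the gaps between the points so that colours change exactly at occupied points. A crossing recolours the gap between the two lines, and both colours have positive probability. Draw the boundary as a periodic path with steps $e^{-\ii\xi_a}$. A sweep translates this path in a direction not parallel to its period, so finitely many sweeps renew all gaps. Hence the empty pattern can be reached from every pattern. The fixed space of the sweep is therefore spanned by one probability vector, which proves (i).

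Take a single low line $a$ and generic parameters as in (i). The stationary vector of $S_a$ is fixed by all the $S_b$, because they commute with $S_a$ and preserve mass. So a solution of mass one exists on a Zariski-dense set. At a regular point, \eqref{eq:qkz} together with the mass condition is a linear system of full column rank. This gives (ii).
\end{proof}

The function $P_L$ is homogeneous of degree zero. By uniqueness,
\begin{equation}\label{eq:mirror}
P_L(z_1^{-1},\dots,z_L^{-1})\ \text{is the mirror image of}\ P_L(z_L,\dots,z_1).
\end{equation}
The space $V_1$ is one-dimensional. For $L=2$, let $A$ be the arc that cuts off the gap $(1,2)$ from the puncture, and let $A'$ be the other arc. Solving \eqref{eq:qkz} gives
\begin{equation}\label{eq:P2}
P_2=\frac12\,\varnothing+\frac14(A+A')+\frac{z_2-z_1}{4\sqrt3\,\ii\,(z_1+z_2)}\,(A'-A).
\end{equation}

\subsection{The percolation interpretation}\label{sec:perc}

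Take $2L$ lines with parameters $z^\flat=(\omega,\omega^{-1},\dots,\omega,\omega^{-1})$. The corresponding boundary path is a zigzag in $\mathcal C_L$, which we choose to start at the origin. The interfaces above it define a link pattern on its edges, with the end of the cylinder as the puncture.

A crossing $\hat R(2\pi/3)=YY^*$ attaches two triangles and colours the new site by a fair coin (see also \cite{FN}). The law of the pattern is thus stationary for the sweep, and equals $P_{2L}(z^\flat)$. By reflection, the pattern below the zigzag has law $P_{2L}(1/z^\flat)$. The set of occupied edges is uniform among the $2^{2L-1}$ even subsets. Given this set, the two patterns are independent.

\section{Recurrences for the determinants}\label{sec:det}

Define $D_L(z;\sigma)$ and $Z_L(z)$ by replacing $\binom Lk$ with $e_k(z_1,\dots,z_L)$ in \eqref{eq:eta} and in Theorem~\ref{thm:den}. These are symmetric polynomials, homogeneous of degrees $2d$ and $d$. At $\sigma=0$ the matrix is block triangular, and $D_L(z;0)=Z_L(z)^2$.

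The polynomial $Z_L$ and its recurrences are known from \cite{GN}. The same determinant appears in the Lee--Yang form factors of \cite{Z}. We include proofs, since we need them for $D_L$ as well. For variables $y$ and $z=(z_k)$, put
\[
\alpha=\prod_k(z_k+\omega y)(z_k+\omega^2y),\qquad \beta=\prod_k(z_k-\omega y)(z_k-\omega^2y).
\]

\begin{lemma}\label{lem:det}
Let $z$ consist of $L-2$ variables. For $L\ge2$,
\begin{align}
D_L(\omega y,\omega^{-1}y,z;\sigma)&=y^2\prod_k(y+z_k)^2\,D_{L-1}(y,z;\sigma),\label{eq:DF}\\
Z_L(\omega y,\omega^{-1}y,z)&=\pm y\prod_k(y+z_k)\,Z_{L-1}(y,z).\label{eq:ZF}
\end{align}
For $L\ge3$,
\begin{align}
[y^{4L-6}]\,D_L(y,-y,z;\sigma)&=-\sigma(1-\sigma)\,D_{L-2}(z;\sigma),\label{eq:DK}\\
Z_L(y,-y,z)&=\pm\frac{y(\alpha-\beta)}{2\sqrt3\,\ii}\,Z_{L-2}(z).\label{eq:ZK}
\end{align}
The signs depend only on $L$.
\end{lemma}

\begin{proof}
Let $F_L(x)=\sum e_kx^k$. The matrix of $D_L$ represents the following map on polynomials $p$ of degree at most $2L-3$, with even part $p_{\rm e}$. It records the terms of $F_L\,(p_{\rm e}-\sigma p)$ with exponent $1$ modulo $3$, and the terms of $F_L\,p$ with exponent $2$ modulo $3$.

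In the situation of \eqref{eq:DF} we have $(1-y^2x^2)F_L=(1-y^3x^3)F_{L-1}$. Hence multiples of $1-y^2x^2$ are sent to multiples of $1-y^3x^3$, by the map for $L-1$. On the quotients we use the basis $1,x$ of the source, and evaluate the two components of the image at $x=1/y$. Since $F_L(\zeta^{\pm1}/y)=0$, the images are $f\cdot(1-\sigma,1)$ and $f\cdot(-\sigma,1)/y$, where $f=\prod_k(1+z_k/y)$. Their determinant is $f^2/y$.

The changes of basis contribute a signed power of $y$, independent of $\sigma$. Homogeneity fixes the power. The sign is $+$, because at $\sigma=0$ and real $y,z$ both determinants are squares of real numbers. This proves \eqref{eq:DF} and \eqref{eq:ZF}.

For \eqref{eq:DK} we have $F_L=(1-y^2x^2)F_{L-2}$. So column $j$ equals $C_j-y^2C_{j+2}$, where the $C_j$ are built from $F_{L-2}$. In the coefficient of $y^{4L-6}$, exactly one column is not shifted, and it must be $j=0$ or $j=1$. The determinant with columns $C_0,C_3,C_4,\dots$ vanishes, as its first two rows are supported on $C_0$. The determinant with columns $C_2,C_1,C_4,C_5,\dots$ is block triangular. Its diagonal blocks are
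\[
\begin{pmatrix}0&-\sigma\\1&e_1\end{pmatrix},\qquad \begin{pmatrix}1-\sigma&0\\e_1&1\end{pmatrix}
\]
and the matrix of $D_{L-2}$. The prefactor is $(-y^2)^{2L-3}$, which gives \eqref{eq:DK}.

Formula \eqref{eq:ZK} is immediate for $Z_3=e_1e_2$. For $L\ge4$, set $y=\zeta z_j$ and apply \eqref{eq:ZF} twice. Up to a sign depending only on $L$, both sides equal
\[
\omega z_j^3\prod_{k\ne j}(z_k+z_j)(z_k+\omega z_j)\,Z_{L-2}(z).
\]
Both sides are even in $y$ and have real coefficients. So they agree at the $4(L-2)$ points $\pm\zeta^{\pm1}z_j$. This exceeds their degree in $y$, which is at most $2L-2$.
\end{proof}

By \eqref{eq:ZF}, $Z_L(z)$ is not the zero polynomial. It is a skew Schur polynomial by the dual Jacobi--Trudi formula, so $Z_L(1,\dots,1)>0$. Applying \eqref{eq:ZF} $L$ times shows that $Z_{2L}(z^\flat)\ne0$.

\section{Polynomiality of the ground state}\label{sec:poly}

The aim of this section is the following result.

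\begin{proposition}\label{prop:poly}
The components of $Z_L(z)P_L(z)$ are homogeneous polynomials of degree $d$, with coefficients in $\mathbb Z[\omega,1/6]$.
\end{proposition}

We compute $P_L$ on the hyperplanes
\[
\sF_{ab}=\{z_a=\zeta z_b\},\qquad \sK_{ab}=\{z_a=-z_b\},
\]
and then glue the results. There are $2d$ hyperplanes of the first kind and $d$ of the second.

\subsection{Restrictions to hyperplanes}

\begin{lemma}\label{lem:F}
Generic points of $\sF_{ab}$, of $\sF_{ab}\cap\sF_{ak}$ and of $\sF_{ab}\cap\sF_{kb}$ are regular. Moreover,
\begin{equation}\label{eq:PF}
P_L(\omega y,\omega^{-1}y,z)=YP_{L-1}(y,z),\qquad Y^*P_L(\omega^{-1}y,\omega y,z)=P_{L-1}(y,z).
\end{equation}
\end{lemma}

\begin{proof}
Each of these subspaces contains a point with all $\xi_j\in\{0,\pi/2,2\pi/3\}$ to which Lemma~\ref{lem:P}(i) applies, the low lines being those with $\xi_j=0$.

Let $Q=Y^*P_L(\omega^{-1}y,\omega y,z)$, which has mass one. By \eqref{eq:qkz} and (R2), $P_L(\omega y,\omega^{-1}y,z)=YQ$. By (R2) again, $Q$ is fixed by $S_k$ for any third line $k$. So $Q=P_{L-1}$. For $L=2$ this is automatic.
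\end{proof}

Now let $z_a=y$ and $z_b=-y$. For the other lines put $\theta_k=\xi_k-\xi_a$, and define
\[
E=\prod_k\frac{\sin\theta_k-c}{\sin\theta_k+c}=\frac\beta\alpha .
\]
Let $\nu$ be an ordering of the other lines. There are two ways to pass from $(b,a,\nu)$ to $(a,b,\nu)$ around the back of the disc. The operator $T$ carries $a$ to the right, with crossings $\hat R(\theta_k)$. The operator $T'$ carries $b$ to the left, with crossings $\hat R(\pi-\theta_k)$. Both are defined when $\alpha\ne0$, and $\alpha T'$ has polynomial entries.

\begin{lemma}\label{lem:K}
Let $L\ge3$. Generic points of $\sK_{ab}$ are regular, and
\begin{equation}\label{eq:PK}
(1-E)P_L(y,-y,z)=(T'-E)\,UP_{L-2}(z),\qquad U^*P_L(y,-y,z)=P_{L-2}(z).
\end{equation}
Generic points of the intersection of $\sK_{ab}$ with any other hyperplane $\sF$ or $\sK$ are also regular, with two exceptions:
\begin{enumerate}[label=(\alph*)]
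\item the other hyperplane is $\sF_{ab}$ or $\sF_{ba}$;
\item $L=4$ and the other hyperplane is $\sK_{a'b'}$, where $a',b'$ are the remaining lines.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any solution at a point of $\sK_{ab}$ with $\alpha\ne0$. Put $v=v_{(a,b,\nu)}$, $v'=v_{(b,a,\nu)}$ and $Q_\nu=U^*v$. Then
\[
v=Tv'=T'v',\qquad v'=UQ_\nu-\tau_1\tau_2v .
\]
By (R4) and the inversion relation, $\hat R(\pi-\theta)\,\tau\,\hat R(\theta)=\frac{\sin\theta-c}{\sin\theta+c}\,\tau$. Hence $T'\tau_1T=E\tau_2$, and so $T'\tau_1v=E\tau_2v'$.

On the left, substitute $\tau_1v=\tau_2(UQ_\nu-v')$ and use $T'\tau_2=\tau_1T'$. On the right, substitute the formula for $v'$ and use $\tau_2U=\tau_1U$. After cancelling $\tau_1$ we obtain $T'UQ_\nu-v=E(UQ_\nu-v)$, that is,
\begin{equation}\label{eq:key}
(1-E)\,v=(T'-E)\,UQ_\nu .
\end{equation}
Suppose also that $E\ne1$. Then $Q_\nu$ has the same mass as $v$. The family $(Q_\nu)$ determines the whole solution, since every ordering is reached from some $(a,b,\nu)$ by moving $a$ to the right and rotating. By (R3), $(Q_\nu)$ satisfies \eqref{eq:qkz} for the other $L-2$ lines, except possibly for the rotation of a line $k$ with $\sin\theta_k=\pm c$. It remains to show that $(Q_\nu)$ is determined by its mass.

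At a generic point of $\sK_{ab}$ this follows from Lemma~\ref{lem:P}, and we obtain \eqref{eq:PK}. The same argument applies on $\sK_{ab}\cap\sK_{ak}$ and $\sK_{ab}\cap\sK_{bk}$. There line $k$ contributes the factor $-1$ to $E$, so $E\ne1$ generically.

Next suppose that the other hyperplane involves neither $a$ nor $b$. Outside case (b), $E$ is a nonconstant function of $y$. The other $L-2$ lines are at a regular point, by Lemma~\ref{lem:F} or by the case already treated.

Finally, suppose that the other hyperplane is of type $\sF$ and relates $a$ or $b$ to a third line $k$. Exchanging the names $a,b$ if necessary, we have $\sin\theta_k=c$. Then $\alpha\ne0$ and $E=0$. The $L-2$ remaining parameters are generic. If $L=3$, then $V_{L-2}$ is one-dimensional. Otherwise each $Q_\nu$ is fixed by $S_j$ for a line $j\ne k$, and Lemma~\ref{lem:P}(ii) applies.
\end{proof}

\subsection{Gluing the restrictions}

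\begin{proof}[Proof of Proposition~\ref{prop:poly}]
For $L\le2$, see \eqref{eq:P2}. Let $L\ge3$, assume the result for smaller sizes, and write $\Xi_L=Z_LP_L$.

\emph{Step 1: the restrictions are polynomial.} By \eqref{eq:ZK} and \eqref{eq:PK},
\begin{equation}\label{eq:XiK}
\Xi_L(y,-y,z)=\pm\frac{y}{2\sqrt3\,\ii}\,(\alpha T'-\beta)\,U\,\Xi_{L-2}(z).
\end{equation}
This is a polynomial divisible by $y$. Other positions of the pair are obtained by rotating and moving $a$ to the right. This could only create poles where $\sin\theta_k=-c$. These loci are intersections with hyperplanes $\sF$, where $P_L$ is generically holomorphic by Lemma~\ref{lem:K}. So the restriction of $\Xi_L$ to each $\sK_{ab}$ is a polynomial divisible by $y$.

Similarly, \eqref{eq:ZF} and \eqref{eq:PF} give
\[
\Xi_L(\omega y,\omega^{-1}y,z)=\pm y\prod_k(y+z_k)\,Y\,\Xi_{L-1}(y,z).
\]
Other positions are obtained by rotating and moving the line $\omega y$ to the left. Crossing line $k$ can create simple poles at $z_k=-y$ and at $z_k=-\omega^{-1}y$. The first is cancelled by the factor $y+z_k$. The second lies on a hyperplane $\sK$, and is absent by Lemma~\ref{lem:K}. So the restriction to each $\sF_{ab}$ is also a polynomial divisible by $y$.

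\emph{Step 2: the restrictions are compatible.} Two restrictions agree on the intersection of their hyperplanes whenever a generic point of that intersection is regular. In case (a) of Lemma~\ref{lem:K}, the intersection is $\{z_a=z_b=0\}$ and both restrictions vanish on it.

In case (b), write the parameters as $(y,-y,y',-y')$. All crossings are defined, so it suffices to treat this ordering. We have $\alpha=\beta=y^4+y^2y'^2+y'^4$. Since $\hat R(\pi)U=U$, we also have $T'U=S_b^{-1}U$. By \eqref{eq:P2}, $\Xi_2(y',-y')$ is a constant multiple of $y'(S_{b'}^{-1}-1)U_{a'b'}$, where a subscript on $U$ indicates the inserted pair. By (R3), $S_{b'}$ commutes with $U_{ab}$. Thus \eqref{eq:XiK} becomes a constant times
\[
yy'\,(y^4+y^2y'^2+y'^4)\,(S_b^{-1}-1)(S_{b'}^{-1}-1)\,U_{ab}U_{a'b'} .
\]
This is symmetric in the two pairs, so the two restrictions agree.

\emph{Step 3: construction of a polynomial.} Enumerate the hyperplanes $\sK_{ab}$, together with $\sF_{12}$, as $\{\ell_n=0\}$ for $1\le n\le d+1$. No three of them share a subspace of codimension two. Suppose that a homogeneous polynomial $\Psi$ of degree $d$ agrees with $\Xi_L$ on the first $n-1$ of them. By Step 2, the restriction of $\Xi_L-\Psi$ to the $n$-th is divisible by $\ell_1\cdots\ell_{n-1}$. Adding a multiple of this product to $\Psi$ gives agreement on the first $n$. We thus obtain $\Psi$ agreeing with $\Xi_L$ on all $d+1$ hyperplanes.

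Suppose that $\Psi=\Xi_L$ on $\sF_{ab}$, and let $H$ be $\sF_{ak}$ or $\sF_{kb}$. Inside $H$, the polynomial $\Xi_L-\Psi$ vanishes on $d+1$ distinct hyperplanes, namely those cut out by $\sF_{ab}$ and by the $\sK$'s. Hence it vanishes on $H$. Such steps connect all ordered pairs, so $\Psi=\Xi_L$ on all $3d$ hyperplanes.

\emph{Step 4: identification.} Substitute $\Psi$ into \eqref{eq:qkz}, and into the condition that the mass be $Z_L$. After clearing monomial denominators, each defect is a polynomial of degree at most $d+2$ which vanishes on $3d>d+2$ hyperplanes. So all defects vanish, and $\Psi=\Xi_L$ by Lemma~\ref{lem:P}.

Finally, the only divisions above were by $2$, by $\sqrt3\,\ii$, and by linear forms whose nonzero coefficients are units of $\mathbb Z[\omega,1/6]$. So the coefficients of $\Psi$ lie in this ring.
\end{proof}

\section{Evaluation of the nesting polynomial}\label{sec:nest}

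Glue two punctured discs along their boundaries, point $j$ to point $j$, and mark the gap between $L$ and $1$. Two link patterns with the same occupied points then form a collection of loops. If $n$ of these loops separate the mark from both punctures, we define the pairing $\langle\cdot,\cdot\rangle$ of the two patterns to be $2^{L-1}t^n$. Patterns with different occupied points have pairing zero. Set
\[
G_L(z)=\langle P_L(1/z),P_L(z)\rangle .
\]
By Section~\ref{sec:perc},
\begin{equation}\label{eq:GN}
\mathbb E\big[t^{N_L}\big]=G_{2L}(z^\flat).
\end{equation}

A diagram that avoids the marked gap can be moved from one disc to the other. Indeed, a loop erased in this process cannot separate the mark from both punctures. Hence $R_1,\dots,R_{L-1}$ are self-adjoint. Likewise, away from the mark, $Y^*$ and $U^*$ are the adjoints of $Y$ and $U$.

\begin{lemma}\label{lem:G}
The function $G_L$ is symmetric, and $G_L(\omega y,\omega^{-1}y,z)=G_{L-1}(y,z)$. For $L\ge3$,
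\begin{equation}\label{eq:GK}
G_L(y,-y,z)=\Big(1+\frac{(1-t)E}{(1-E)^2}\Big)\,G_{L-2}(z).
\end{equation}
\end{lemma}

\begin{proof}
Exchanging two adjacent lines applies $\hat R_j(\theta)$ on one side and $\hat R_j(-\theta)$ on the other, and these cancel. This proves symmetry. The first recurrence follows from the two identities in \eqref{eq:PF}.

For \eqref{eq:GK}, order the lines as $(b,\nu,a)$, so that the mark lies between $a$ and $b$. Write \eqref{eq:PK} for $P=P_L(z)$ and for $\bar P=P_L(1/z)$ as
\[
(1-E)P=X-EW,\qquad (1-E^{-1})\bar P=\bar X-E^{-1}\bar W .
\]
Here $W=UP_{L-2}$, with the new pair straddling the mark. The vector $X=T'UP_{L-2}$ is obtained by inserting the pair in positions $L-1,L$ and moving $b$ to position $1$. So it involves only diagrams that avoid the mark.

Let $G'=G_{L-2}(z)$. Taking adjoints, and using \eqref{eq:PK} and $U^*U=2$, we find
\[
\langle\bar P,X\rangle=\langle\bar X,P\rangle=G',\qquad \langle\bar X,X\rangle=2G'.
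\]
In $\langle\bar W,W\rangle$ the inserted pair is either vacant or forms a loop around the mark. So $\langle\bar W,W\rangle=(1+t)G'$. It follows successively that
\[
E\langle\bar X,W\rangle=(1+E)G',\qquad \langle\bar P,W\rangle=\frac{E-t}{E-1}\,G',\qquad (1-E)G_L=G'-E\langle\bar P,W\rangle .
\]
The last two identities give \eqref{eq:GK}.
\end{proof}

\begin{proposition}\label{prop:G}
For $L\ge1$ and $t=1-12\sigma(1-\sigma)$,
\[
Z_L(z)^2\,G_L(z)=(1-\sigma)D_L(z;\sigma)+\sigma D_L(z;1-\sigma).
\]
\end{proposition}

\begin{proof}
For $L=1$ both sides equal $1$. For $L=2$, \eqref{eq:P2} shows that the left side is $e_1^2+(t-1)(e_1^2-e_2)/6$. The right side is the same, since $D_2=(1-\sigma)e_1^2+\sigma e_2$.

Let $L\ge3$ and argue by induction. By Proposition~\ref{prop:poly} and \eqref{eq:mirror}, the left side is a symmetric polynomial of degree $2d$. By Lemma~\ref{lem:G}, \eqref{eq:DF} and \eqref{eq:ZF}, the two sides agree on all $2d$ hyperplanes $\sF_{ab}$. Their difference is therefore a constant multiple of
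\[
\prod_{a<b}(z_a^2+z_az_b+z_b^2).
\]
At $(y,-y,z)$, this product has a nonzero coefficient of $y^{4L-6}$. So it suffices to compare this coefficient on the two sides.

By \eqref{eq:ZK} and \eqref{eq:GK}, the left side at $(y,-y,z)$ equals
\[
-\frac{y^2}{12}\big((\alpha-\beta)^2+(1-t)\alpha\beta\big)\,Z_{L-2}^2G_{L-2}.
\]
Here $\alpha\beta$ is monic of degree $4L-8$ in $y$, and $(\alpha-\beta)^2$ has smaller degree. The coefficient is thus $-\frac{1-t}{12}Z_{L-2}^2G_{L-2}$. Since $\frac{1-t}{12}=\sigma(1-\sigma)$, formula \eqref{eq:DK} and the induction hypothesis give the same value on the right.
\end{proof}

\section{Spanning forests and the main theorems}\label{sec:forest}

In this section all $z_j$ equal $1$. The expression $(1-\sigma)D_L(\sigma)+\sigma D_L(1-\sigma)$ is invariant under $\sigma\mapsto1-\sigma$, so it is a polynomial $B(t)$ in $t$. Let
\[
\Phi(t)=\sum_{\text{forests}}(2+t)^{K_L}\,3^{\#\mathrm{cycles}-K_L}.
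\]
We will show that $B$ divides $\Phi$.

\subsection{A single determinant}

Let $\mathcal P$ be the space of polynomials $p$ of degree at most $2L$ with $[p]_{2L}=(-1)^{L+1}[p]_0$. It has the basis $1-(-1)^Lx^{2L},x,\dots,x^{2L-1}$, consisting of $L$ even and $L$ odd polynomials. Let $I=\{1\le m\le3L-1:3\nmid m\}$.

\begin{lemma}\label{lem:single}
Form the $2L\times2L$ matrix with entries $\eta_{mj}\,[(1+x)^Lp_j]_m$, where $m\in I$ and $p_0,\dots,p_{2L-1}$ is the basis above. Its determinant is $B(t)$.
\end{lemma}

\begin{proof}
Expand linearly in the first column. The determinant becomes $\delta_0+(-1)^L\delta_1$, where $\delta_0$ uses the monomials $1,\dots,x^{2L-1}$ and $\delta_1$ uses $x,\dots,x^{2L}$.

In $\delta_0$ the last two rows are supported on the last two columns, which gives $\delta_0=(1-\sigma)D_L(\sigma)$. In $\delta_1$ the first two rows are supported on the first two columns, and contribute $-\sigma$. Shifting the remaining indices by $3$ exchanges the parities of the columns, and leaves $(-1)^{L-1}D_L(1-\sigma)$.
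\end{proof}

\subsection{Harmonic sections}

We use the following theorem of Kenyon \cite{K11}. Let a finite graph, possibly with a root, carry an $\mathrm{SL}_2(\mathbb C)$ connection. Let $\Delta$ be the Laplacian on $\mathbb C^2$-valued sections that vanish at the root. Then
\begin{equation}\label{eq:kenyon}
\det\Delta=\Big(\sum\prod_{\text{cycles }C}\big(2-\operatorname{tr}\operatorname{hol}(C)\big)\Big)^2 .
\end{equation}
The sum is over spanning subgraphs whose components either are trees containing the root, or avoid the root and have exactly one cycle.

Join each face centre of $\mathbb T$ to the three vertices of that face. This gives a tiling by rhombi, each having an edge of $\mathbb T$ as a diagonal. Let $\gamma$ be the path $f_0,b_1,f_1,\dots,b_L,f_L$ in this tiling, where
\[
f_k=o+k,\qquad b_k=o+k-\tfrac12-\tfrac{\ii}{2\sqrt3}.
\]
The $f_k$ are face centres and the $b_k$ are vertices. Let $\varrho_\pm(u)=o+L+\zeta^{\pm1}(u-o)$, which is the rotation by $\pm2\pi/3$ about $o_\pm$. Let $\Omega_\pm$ be the region bounded by $\gamma$ and its two images under powers of $\varrho_\pm$. The sphere is obtained by gluing $\Omega_+/\varrho_+$ to $\Omega_-/\varrho_-$ along $\gamma$.

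For $\varphi\in\mathbb C$, set
\[
\sigma=\sin^2\varphi,\qquad n_\pm=(\cos\varphi,\pm\sin\varphi),\qquad n_\pm^\perp=(\mp\sin\varphi,\cos\varphi).
\]
Define $M_\pm\in\mathrm{SL}_2(\mathbb C)$ by $M_\pm n_\pm=\zeta^{\pm1}n_\pm$ and $M_\pm n_\pm^\perp=\zeta^{\mp1}n_\pm^\perp$. We equip $\mathcal H_L$ with the connection whose sections are pairs of functions $g_\pm$ on the vertices of $\Omega_\pm$, which agree on $\gamma$ and satisfy $g_\pm\circ\varrho_\pm=M_\pm g_\pm$. Sections automatically vanish at the root.

The connection is flat away from the cone points. The holonomies around $o_\pm$ have trace $-1$. The holonomy around $o$ has trace
\[
\operatorname{tr}(M_-^{-1}M_+)=\tfrac12-\tfrac32\cos4\varphi=-t .
\]
Thus \eqref{eq:kenyon} reads $\det\Delta=\Phi(t)^2$.

\begin{proposition}\label{prop:div}
The polynomial $B$ divides $\Phi$.
\end{proposition}

\begin{proof}
\emph{Step 1: equivariant harmonic functions.} We use discrete exponentials, as in \cite{K02}. Define rational functions $\mathsf e_u(x)$ on the vertices $u$ of the rhombic tiling by $\mathsf e_o=1$ and
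\[
\mathsf e_{u+\delta}=\mathsf e_u\,\frac{1+\ii\sqrt3\,\delta x}{1-\ii\sqrt3\,\delta x}
\]
for each step $\delta$ of the tiling. Consider an edge $bb'$ of $\mathbb T$, with face centres $f$ on its right and $f'$ on its left. A direct computation gives
\begin{equation}\label{eq:CR}
\mathsf e_{f'}-\mathsf e_f=\tfrac{\ii}{\sqrt3}\,(\mathsf e_{b'}-\mathsf e_b).
\end{equation}

Put $q_k=(1+\omega^kx)^L$. Then $\mathsf e_{o+L}=q_1q_2/(q_4q_5)$ and $\mathsf e_{\varrho_\pm u}(x)=\mathsf e_{o+L}(x)\,\mathsf e_u(\zeta^{\pm1}x)$. Define
\[
h_m^+(u)=[q_0q_4q_5\,\mathsf e_u]_m,\qquad h_m^-(u)=[q_3q_4q_5\,\mathsf e_u]_m .
\]
These functions satisfy \eqref{eq:CR}, so they are harmonic on $\mathbb T$. Since $q_k(\zeta x)=q_{k+2}(x)$, they also satisfy $h_m^\pm\circ\varrho_\pm=\zeta^{\pm m}h_m^\pm$. Consequently, for any coefficients $(A^\pm_m)_{m\in I}$, the functions
\[
h_\pm=\sum_{m\equiv1}A_m^\pm h_m^\pm\,n_\pm+\sum_{m\equiv2}A_m^\pm h_m^\pm\,n_\pm^\perp
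\]
satisfy $h_\pm\circ\varrho_\pm=M_\pm h_\pm$. Here and below, congruences are modulo $3$.

\emph{Step 2: matching along $\gamma$.} Suppose that $h_+$ and $h_-$ have the same values at each $b_k$, and the same increments from $f_{k-1}$ to $f_k$. Then they define a section, and we claim that it is harmonic. This is clear away from $\gamma$. By \eqref{eq:CR}, the current leaving $b_k$ into $\Omega_+$ is a fixed multiple of the increment of $h_+$ from $f_{k-1}$ to $f_k$. It can therefore be computed from $h_-$ instead, and $h_-$ is harmonic. The same argument covers $b_1$ and $b_L$, which have the same image in $\mathcal H_L$, and where two sectors of $\Omega_+$ are replaced in this way.

The $2L+1$ functions $\mathsf e_u$ with $u\in\gamma$ have distinct numbers of poles, counted with multiplicity. So they are linearly independent. They equal $1$ at $x=0$. At infinity they equal $-1$ on vertices and $1$ on face centres. Hence the polynomials
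\[
q_4q_5\,\mathsf e_{b_k},\qquad q_4q_5\,(\mathsf e_{f_k}-\mathsf e_{f_{k-1}})\qquad(1\le k\le L)
\]
form a basis of $\mathcal P$. The matching condition is thus $\Lambda_+=\Lambda_-$ on $\mathcal P$, where
\[
\Lambda_\pm(p)=\sum_{m\equiv1}A^\pm_m\,[(1\pm x)^Lp]_m\,n_\pm+\sum_{m\equiv2}A^\pm_m\,[(1\pm x)^Lp]_m\,n_\pm^\perp .
\]
This is a linear system of size $4L$.

If the resulting section is zero, then \eqref{eq:CR} shows that the values and increments of $h_+$ along $\gamma$ vanish. So $\Lambda_+=\Lambda_-=0$. This forces $A^\pm=0$, since the matrix of Lemma~\ref{lem:single} at $\sigma=0$ has determinant $Z_L^2\ne0$. Solutions of the system therefore inject into $\ker\Delta$.

\emph{Step 3: the determinant of the system.} Write $\Lambda[A]$ for $\Lambda_+$ with coefficients $A$. Define an involution on $\mathbb C^2$-valued functionals by
\[
(J\Lambda)(p)=\operatorname{diag}(1,-1)\,\Lambda\big(p(-x)\big).
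\]
Then $\Lambda_-=J\Lambda[A']$, where $A'$ differs from $A^-$ only by signs. The system splits as
\[
(1+J)\,\Lambda[A^+-A']=0,\qquad (1-J)\,\Lambda[A^++A']=0 .
\]
The first equation says that the first coordinate of the functional vanishes on even polynomials, and the second coordinate on odd ones. Its matrix is that of Lemma~\ref{lem:single}, with different weights on the (even, odd) columns. These weights are $(\cos\varphi,\sin\varphi)$ for $m\equiv1$, and $(-\sin\varphi,\cos\varphi)$ for $m\equiv2$.

Multiply the rows $m\equiv1$ by $-\cos\varphi\sin\varphi$, the even columns by $-1/\sin\varphi$, and the odd columns by $1/\cos\varphi$. This does not change the determinant, and it turns the weights into $\eta_{mj}$. So the determinant is $B(t)$. For the second equation the parities are exchanged. This replaces $\sigma$ by $1-\sigma$ and gives $\pm B(t)$. The full system thus has determinant equal to a nonzero constant times $B(t)^2$.

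\emph{Step 4: multiplicities.} Everything above is linear and holomorphic in $\varphi$. In particular, the injection of Step 2 remains valid over the ring $\mathbb C[\varepsilon]/(\varepsilon^k)$, with $\varphi=\varphi_0+\varepsilon$. For large $k$, the complex dimension of the kernel of a holomorphic square matrix over this ring is the order of vanishing of its determinant at $\varphi_0$. Hence $\Phi(t)^2$ vanishes at every $\varphi_0$ to at least the order of $B(t)^2$. Since $t=1-3\sin^22\varphi$ takes every complex value, $B$ divides $\Phi$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Apply Proposition~\ref{prop:G} with $2L$ lines at $z^\flat$, where $Z_{2L}\ne0$. Reduce the numerator and the denominator $L$ times by \eqref{eq:DF}. The same nonzero factors appear in both, and the remaining parameters are all equal to $1$. The result follows from \eqref{eq:GN}.
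\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
By Theorem~\ref{thm:det}, $\mathbb E[t^{N_L}]=B(t)/B(1)$. Colouring successive hexagonal rings around the origin alternately black and white shows that $N_L\ge\lfloor L/2\rfloor$ with positive probability. So $\deg B\ge\lfloor L/2\rfloor$.

On the sphere, $\gamma$ is a loop based at $o$ which winds once around $o_+$. It meets $\mathcal H_L$ only at the $b_k$. A cycle separating $o$ from $o_\pm$ bounds a disc around $o$, which $\gamma$ must leave and re-enter. So the cycle contains $b_k$ for at least two indices $k$. The cycles of a forest are disjoint, and hence $\deg\Phi\le\lfloor L/2\rfloor$.

By Proposition~\ref{prop:div}, $B$ and $\Phi$ are therefore proportional. Finally, $\Phi(t)/\Phi(1)=\mathbb E[((2+t)/3)^{K_L}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:den}]
Let $\mu$ be the law of the link pattern on a straight boundary. Attaching $L$ triangles produces the zigzag, so $Y^{\otimes L}\mu=P_{2L}(z^\flat)$. By \eqref{eq:PF}, Proposition~\ref{prop:poly} and the non-vanishing of $Z$, the right side equals $Y^{\otimes L}P_L(1,\dots,1)$. As $Y$ is injective, $\mu=P_L(1,\dots,1)$.

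The vector $\mu$ is rational, because it is determined by a Markov chain with rational transition probabilities. By Proposition~\ref{prop:poly}, the components of $Z_L\mu$ lie in $\mathbb Q\cap\mathbb Z[\omega,1/6]=\mathbb Z[1/6]$. The colours and connections of the boundary sites are determined by the pattern and one independent fair coin, which completes the proof.
\end{proof}

\section{Further observations}\label{sec:obs}

\subsection{Relation with the continuum}

We have not analysed the limit $L\to\infty$, and this subsection is heuristic. Write $t=-2\cos2\pi a$. For a Laplacian on a cone of angle $2\pi/3$ with holonomy $e^{2\pi\ii a}$, the usual conical term (compare \cite{IK}) contributes a factor $L^{3a(1-a)}$ to the determinant. Dividing by the value at $t=1$, where $a=1/3$, Theorem~\ref{thm:forest} suggests that
\[
\mathbb E\big[t^{N_L}\big]\sim C(t)\,L^{3a(1-a)-2/3}.
\]
This agrees with the nesting exponents of \cite{SSW}. At $t=0$ we have $a=1/4$, and the exponent is $-5/48$, as in \cite{LSW}. For $L=2,3,4,5$, Table~\ref{tab} gives
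\[
L^{5/48}\,\mathbb P(N_L=0)\approx0.941,\ 0.924,\ 0.917,\ 0.914 .
\]
Theorems~\ref{thm:forest} and~\ref{thm:det} reduce the computation of the lattice amplitude $C(0)$, which the scaling limit does not determine, to the asymptotics of an explicit determinant.

\subsection{A Razumov--Stroganov correspondence for sites?}

Our proof of Theorem~\ref{thm:forest} is algebraic, and we do not know a natural coupling of the two models. In the proof, the two halves of the percolation cylinder correspond to the two cones $\Omega_\pm/\varrho_\pm$. This suggests that the whole vector $Z_LP_L$, and not only its pairing with its mirror image, can be expressed through forests on a single cone.

\end{document}
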